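# NEARLY ROOT-N ESTIMATION IN ARCH MODELS WITH AN ARBITRARY TIME-VARYING INTERCEPT

Claude

*Autonomous unpublished manuscript*

We study an ARCH(∞) process whose intercept is a different unknown number at every time point. Movements of the intercept are known to imitate ARCH effects, near-integration and long memory. Existing theory separates them from volatility feedback by assuming that they are smooth or of known form.

We show that no such structure is needed. For every $\varepsilon>0$, we construct a closed-form estimator of each lag coefficient which converges at the rate $N^{-1/2+\varepsilon}$, uniformly over all intercept sequences in a given compact subinterval of $(0,\infty)$. The innovation law is unknown, with unbounded support and a finite fourth moment. The first lag coefficient must be positive, but no parametric form, stationarity or moment bound for the returns is assumed. The exponent $1/2$ is optimal, and the same rate follows for the persistence of a GARCH process and the memory parameter of a FIGARCH process. For finite-order models whose intercept is Hölder continuous of any positive order, the exact rate $N^{-1/2}$ is attained.

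## 1. Introduction

There are two standard explanations for the clustering of volatility in financial returns. In ARCH-type models, large returns feed back into future variances. The alternative is that the level of volatility changes for outside reasons. The two are easily confused. Neglected level changes push the estimated persistence of a GARCH model toward one [Diebold (1986), Lamoureux and Lastrapes (1990), Hillebrand (2005)] and produce the appearance of long memory [Mikosch and Stărică (2004)]. Stărică and Granger (2005) argued that stock index returns can be modeled without any feedback.

The time-varying ARCH (tvARCH) process of Dahlhaus and Subba Rao (2006) contains both mechanisms. Fryzlewicz, Sapatinas and Subba Rao (2008) showed that a changing level keeps the sample autocovariances of its squares from decaying. They developed a normalized least-squares estimator, and observed in an exchange rate series that the fitted nonlinearity and nonstationarity substitute for each other. This raises the question of whether the two mechanisms can be separated without prior knowledge of how the level moves, and at what cost. We consider it in the model

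$$
X_t=\sigma_tZ_t,\qquad \sigma_t^2=\omega_t+\sum_{j\ge1}a_j(t)X_{t-j}^2,\qquad t=1,\dots,N, \tag{1}
$$

where the $Z_t$ are independent and identically distributed with $\mathbb E Z_t^2=1$.

Earlier answers restrict the level. The kernel estimators in the two tvARCH papers above require Hölder continuity, and their rates deteriorate with the Hölder exponent. The closest result is that of Truquet (2017), who obtained root-$N$, asymptotically normal estimators of constant ARCH($p$) lag coefficients when the intercept is Lipschitz and $\sum_ja_j<1$. Hafner and Linton (2010) treat a smooth multiplicative level. Baillie and Morana (2009) and Ahlgren, Back and Teräsvirta (2024) give the intercept a parametric form, and Han and Kristensen (2014) let it depend on an observed covariate. If $\omega_1,\dots,\omega_N$ are free, we face an incidental parameter problem [Neyman and Scott (1948)] with one observation per parameter. We know of no previous rate of convergence in this setting.

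In Section 2, we state our assumptions and identify short stretches of the data in which the intercept is relatively small. In Section 3, we construct the estimator and state the main result, Theorem 1: the lag coefficients can be estimated at the rate $N^{-1/2+\varepsilon}$, whatever the intercept does. Theorem 2 gives the exact rate $N^{-1/2}$ for finite-order models under any Hölder condition.

In Section 4, we apply these results to persistence, long memory and time-varying lag coefficients. In Section 5, we show that the exponent is optimal, and that neither the exogeneity of the intercept nor the unboundedness of the innovations can simply be dropped. All proofs are in the Appendix.

Two existing ideas enter the construction. The first is that the intercept matters little when volatility is high. It underlies the work of Jensen and Rahbek (2004) on explosive ARCH processes, and is a form of identification at infinity [Chamberlain (1986)]. In a stable process high volatility is rare, so this idea alone gives a slow rate. The second is higher-order orthogonality of estimating equations [Mackey, Syrgkanis and Zadik (2018), Bonhomme, Jochmans and Weidner (2024), Jin, Mackey and Syrgkanis (2025)]. The new ingredient is a family of bounded instruments, built from consecutive residuals, that is orthogonal to the intercept to any prescribed order. Unlike the instruments of Prono (2016), they do not need skewed innovations.

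Our results are asymptotic, and we make no claim about small samples or limit distributions. We do not know whether $\varepsilon$ can be removed from Theorem 1.

## 2. The process: assumptions and preliminary results

### 2.1. Notation and assumptions

We observe $X_1,\dots,X_N$. The values $X_0,X_{-1},\dots$ are arbitrary unobserved numbers for which $\sigma_1^2<\infty$. Write $Y_t=X_t^2$, $\xi_t=Z_t^2$ and $\mathcal F_t=\sigma(Z_s:s\le t)$.

Fix $A\ge1$, an integer $p\ge1$, and sequences $\zeta_N\to0$ and $\Gamma_N\ge1$ with $\log\Gamma_N=o(\log N)$. Fix also a weakly compact set $\mathcal K$ of laws on $(0,\infty)$, each with mean one and unbounded support, and with uniformly bounded second moments.

**Assumption 1.** The parameters of (1), which may depend on $N$, satisfy the following conditions.

(i) $\omega_t>0$, and $\omega_t\le\Gamma_N\omega_s$ whenever $|t-s|\le\log N$.

(ii) $0\le a_j(t)\le A$ and $a_1(t)\ge1/A$. There is a nonincreasing sequence $\{b_j\}$ such that $b_j/A\le a_j(t)\le b_j$ for all $j>p$ and all $t$.

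(iii) $|a_j(t)-a_j|\le\zeta_N$ for all $j$ and $t$, where $a_j:=a_j(1)$.

(iv) The law of $\xi_t$ belongs to $\mathcal K$.

Condition (i) holds for every sequence with values in a fixed interval $[\rho_1,\rho_2]\subset(0,\infty)$. Thus there may be a break at every observation. Since our results are uniform, conditioning extends them to random intercepts that are independent of $\{Z_t\}$ and satisfy (i) with probability tending to one. Examples are regime-switching processes and the exponential of any stationary Gaussian sequence, including one with long memory.

The last part of (ii) holds for constant coefficients that are eventually zero, or asymptotic to a positive nonincreasing sequence. This covers ARCH($p$), GARCH(1,1) and the FIGARCH model of Baillie, Bollerslev and Mikkelsen (1996). There is no condition on $\sum_ja_j$. The main case of (iii) is $\zeta_N=0$; positive values allow us to localize in Section 4.

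Throughout, $O_P$ statements are uniform over all models satisfying Assumption 1, and "w.h.p." means with probability tending to one, uniformly in the same sense. By compactness,

$$
q:=\inf_{\mathcal K}P(\xi_t>2A)>0 .
$$

### 2.2. Runs of increasing volatility

Fix $\varepsilon\in(0,1/2)$ and $0<\lambda<\min\{1/8,\ \varepsilon/\log(1/q)\}$, and put

$$
\ell=2\lceil\lambda\log N\rceil,\qquad n=\lfloor N^{1-2\varepsilon}\rfloor,\qquad \delta=2^{-\ell/3}.
$$

We say that a *run* ends at $t$ if $Y_v\ge2Y_{v-1}$ for all $t-\ell<v\le t$. Let $\tau_1<\tau_2<\cdots$ be the positive multiples of $3\ell$ at which a run ends.

For $\tau=\tau_k$, suppressing $k$, set $y_i=Y_{\tau+i}/Y_\tau$ and $s_i=\sigma^2_{\tau+i}/Y_\tau$. Then $y_0=1$, and $y_j\le2^j$ for $-\ell\le j\le0$. For $i\ge1$,

$$
y_i=s_i\xi_{\tau+i},\qquad s_i=r_i+\sum_{-\ell<j<i}a_{i-j}(\tau+i)\,y_j, \tag{2}
$$

where $r_i\ge0$ collects the intercept and the returns up to time $\tau-\ell$.

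**Lemma 1.** *Under Assumption 1, w.h.p. $\tau_{3n}+\ell+1\le N$, and $r_i\le\delta$ for all $i\le\ell+1$ and all $k\le3n$.*

## 3. The estimator and its asymptotic properties

### 3.1. Motivation

After a run, the relative size of the intercept is $\delta$, a very small negative power of $N$. Ignoring it would leave a bias of that order. We shall reduce the bias to a high power of $\delta$.

To see why this is possible, consider an ARCH(1) process whose innovations have all moments. Successive conditioning gives

$$
\mathbb E\Big\{\prod_{i=1}^m(Y_{t+i}-a_1Y_{t+i-1})\ \Big|\ \mathcal F_t\Big\}=\prod_{i=1}^m\omega_{t+i}.
$$

The derivative of the product with respect to $a_1$ has a conditional mean of order $Y_t^m$ when $Y_t$ is large. The intercept therefore biases this estimating equation only by $O(Y_t^{-m})$. The construction below has the same product form. It uses bounded factors, so that four moments suffice, and it tolerates errors in a pilot estimate of all the lag coefficients.

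### 3.2. The three-stage scheme

Fix an integer $m\ge1$. Define the impulse responses by $\psi_0=1$ and $\psi_h=\sum_{j=1}^ha_j\psi_{h-j}$.

(i) *Pilot estimator, from runs $1,\dots,n$.* Put $u=(y_1,y_0,\dots,y_{1-\ell})^T$ and $w=(1+y_1)^{-2}$. For $1\le h\le\ell$, let $\tilde\psi_h$ be the first coordinate of

$$
\tilde\varphi_h=\Big(\sum_k wuu^T+n^{3/4}I\Big)^{-1}\sum_k wu\,y_{1+h}.
$$

This is a local projection in the sense of Jordà (2005), with weights like those of normalized least squares. Successively, let $\tilde a_h$ be the projection of $\tilde\psi_h-\sum_{j<h}\tilde a_j\tilde\psi_{h-j}$ onto $[0,A]$, or onto $[1/A,A]$ when $h=1$. Put $\tilde a_h=0$ for $h>\ell$. For the remaining runs, define

$$
\hat s_i=\sum_{j=1}^{\ell}\tilde a_jy_{i-j},\qquad 1\le i\le m.
$$

(ii) *Orthogonal polynomials, from runs $n+1,\dots,2n$.* Put $\hat\xi=y_1/\hat s_1$. For $1\le D\le1+m(m-1)$, let $\hat P_D$ be the monic polynomial of degree $D$ satisfying

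$$
\sum_k\hat P_D(\hat\xi)\,\hat\xi^{\,d}e^{-\hat\xi}=0,\qquad 0\le d<D,
$$

and let $W_D(x)=\hat P_D(x)e^{-x}$.

(iii) *Instrumental variables, from runs $2n+1,\dots,3n$.* Define

$$
G_{v,D}=\hat s_v^{\,m}\,W_D(y_v/\hat s_v),\qquad g_i=\prod_{v=1}^iG_{v,\,1+m(i-v)}.
$$

The estimator $(\hat a_1,\dots,\hat a_m)$ solves the linear system

$$
\sum_k g_i\Big(y_{m+1}-\sum_{j=1}^m\hat a_jy_{m+1-j}\Big)=0,\qquad i=1,\dots,m. \tag{3}
$$

If there are too few runs, or a system is singular, the estimator is set to zero.

The degrees of the polynomials increase backward in time. When the factors of $g_i$ are integrated out one at a time, the intercept produces a polynomial whose degree is always too low to survive the next factor. Feedback raises the degree by one, and so it does survive.

### 3.3. Asymptotic properties

Put $\delta_1=\delta+\zeta_N+n^{-1/9}$.

**Proposition 1.** *Under Assumption 1, there is $C_0\ge2$, depending only on $A$ and $\mathcal K$, such that w.h.p. $|\tilde a_h-a_h|\le C_0^h\delta_1$ for all $h\ge1$.*

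Define $\nu\in(0,1/2]$ by $C_0^\nu=\sqrt2$.

**Theorem 1.** *Suppose Assumption 1 holds. Let $J\ge1$ and $m\ge J+2/(\lambda\nu)$. Then*

$$
\max_{j\le J}|\hat a_j-a_j|=O_P\big(N^{-1/2+\varepsilon}+\zeta_N\big).
$$

Apart from the bound $A$, the estimator depends on the model class only through the requirement that $\lambda$ be small and $m$ large.

**Remark 1.** The intercept may also react to past returns, provided that it does so with a delay. The proof uses its exogeneity only to ensure that $\omega_{\tau+1},\dots,\omega_{\tau+m+1}$ are $\mathcal F_\tau$-measurable. Theorem 1 therefore remains true if $\omega_t$ is $\mathcal F_{t-m-1}$-measurable and Assumption 1(i) holds almost surely.

### 3.4. The exact parametric rate

Stages (ii) and (iii) need only a pilot whose error is some negative power of $N$. If the intercept has any Hölder regularity, such a pilot is available at a positive fraction of all times.

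**Theorem 2.** *Suppose Assumption 1 holds with $\zeta_N=0$, and $a_j=0$ for $j>p$. Suppose also that, for some $\beta\in(0,1]$,*

$$
1/A\le\omega_t\le A,\qquad|\omega_t-\omega_s|\le A(|t-s|/N)^\beta .
$$

*Then there is a closed-form estimator, given in Section A.4, with $\max_{j\le p}|\hat a_j-a_j|=O_P(N^{-1/2})$.*

The rate is that of Truquet (2017), but $\beta$ may be arbitrarily small and the process need not be stable.

## 4. Persistence, long memory and time-varying lag coefficients

We first consider parametric models.

**Corollary 1.** *Let $a_j(t)=a_j(\theta)$, where $\theta$ lies in a compact set $\Theta\subset\mathbb R^r$, and suppose Assumption 1 holds for all $\theta\in\Theta$ with $\zeta_N=0$. Suppose each $a_j(\cdot)$ is continuously differentiable near $\Theta$, the sequence $\{a_j(\theta)\}$ determines $\theta$, and the gradients $\{\nabla a_j(\theta)\}_j$ span $\mathbb R^r$ at every $\theta\in\Theta$. Then, for some $J$, any minimizer $\hat\theta$ of $\max_{j\le J}|a_j(\theta)-\hat a_j|$ satisfies $\hat\theta-\theta=O_P(N^{-1/2+\varepsilon})$.*

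For example, consider the GARCH(1,1) model

$$
\sigma_t^2=w_t+\alpha_1X_{t-1}^2+\beta_1\sigma_{t-1}^2,
$$

with $\alpha_1>0$, $0\le\beta_1<1$, a fixed $\sigma_0$ and arbitrary $w_t\in[\rho_1,\rho_2]$. It has the form (1), with $a_j=\alpha_1\beta_1^{j-1}$ and an intercept bounded above and below. Hence $\hat a_1+\hat a_2/\hat a_1$ estimates the persistence $\alpha_1+\beta_1$ at the rate $N^{-1/2+\varepsilon}$, however many breaks there are in $w_t$. In the FIGARCH($0,d,0$) model, $\sum_ja_jz^j=1-(1-z)^d$, so $\hat a_1$ estimates $d$ at the same rate.

Hyperbolic decay of the feedback can also be recognized without a parametric model.

**Corollary 2.** *Suppose Assumption 1 holds with $\zeta_N=0$ and a fixed sequence $\{a_j\}$. Let $h=\lceil\log\log N\rceil$ and $\hat d=\log(1/\tilde a_h)/\log h-1$. If $a_j=j^{-1-d+o(1)}$, then $\hat d\to d$ in probability. If $a_j=O(\rho^j)$ for some $\rho<1$, then $\hat d\to\infty$ in probability.*

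Finally, we return to the tvARCH($p$) process.

**Corollary 3.** *Suppose Assumption 1(ii), (iv) holds, $a_j(t)=0$ for $j>p$, and $|a_j(t)-a_j(s)|\le A(|t-s|/N)^\beta$ for some $\beta\in(0,1]$. Let $\omega_t\in[\rho_1,\rho_2]$ be arbitrary. Apply the estimator to $N'=\lfloor N^{2\beta/(2\beta+1)}\rfloor$ consecutive observations that include time $t_0$. Then*

$$
\max_{j\le p}|\hat a_j-a_j(t_0)|=O_P\big(N^{-\beta/(2\beta+1)+\varepsilon}\big).
$$

Up to $\varepsilon$, this is the rate of Fryzlewicz, Sapatinas and Subba Rao (2008), who require the intercept to be $\beta$-Hölder as well.

## 5. Lower bounds

Call $\Delta_N$ a *lower rate* for a set of models if

$$
\liminf_{N\to\infty}\ \inf_{\hat a}\ \sup\ P\big(|\hat a-a_1(t_0)|\ge\Delta_N/2\big)>0,
$$

where the supremum is over that set. Part (i) below is standard and is included for completeness.

**Proposition 2.** *Consider ARCH(1) models with $X_0=0$. In (i) and (ii), let $Z_t$ be standard Gaussian and let the lag coefficient range over a neighborhood of $a\in(0,1)$.*

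(i) *Even if $\omega_t\equiv1$, $N^{-1/2}$ is a lower rate for a constant coefficient, and $N^{-\beta/(2\beta+1)}$ is a lower rate for a $\beta$-Hölder coefficient.*

(ii) *If $\omega_t\in[1,2]$ may be an unknown function of $X_{t-1}$, then $N^{-1/(2+r)}$ is a lower rate for a constant coefficient, for every $r\ge1$ with $a^r\mathbb E|Z_t|^{2r}<1$.*

(iii) *If bounded innovations are allowed in Assumption 1, then, for $A\ge8$ and $\Gamma_N\ge12$, there need not be any uniformly consistent estimator of $a_1$.*

In (ii), $r$ can be taken arbitrarily large when $a$ is small. Thus the nearly parametric rate does not follow from the boundedness of the intercept alone. It depends on the intercept being unable to respond at once to a shock.

## APPENDIX: AUXILIARY LEMMAS AND PROOFS

We take $N$ large, and write $C$ and $c$ for positive constants that are uniform over the model class and may change from line to line. We write $\mathbb E_\tau=\mathbb E(\cdot\mid\mathcal F_\tau)$. The recursion (1) is continued beyond $N$, with the parameters frozen at their last values, so that all selected times are finite stopping times.

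Compactness of $\mathcal K$ has two further consequences. First, $\sup_{\mathcal K}P(\xi_t\le x)\to0$ as $x\downarrow0$. Second, if a matrix of expectations of bounded continuous functions of $\xi_t$ is positive definite for each law in $\mathcal K$, then its smallest eigenvalue is bounded away from zero.

### A.1. Properties of runs

**Proof of Lemma 1.** Since $\sigma_v^2\ge Y_{v-1}/A$, the event $\xi_v>2A$ implies $Y_v\ge2Y_{v-1}$. Given $\mathcal F_{t-\ell}$, a run therefore ends at $t$ with probability at least $q^\ell$. The number of $\tau_k\le N-\ell-1$ stochastically dominates a binomial variable with mean at least

$$
\frac{Nq^\ell}{4\ell}\ge\frac{c\,N^{1-2\lambda\log(1/q)}}{\log N}.
$$

This is of larger order than $n$, which proves the first claim.

Choose $x_0\in(0,1)$ with $\sup_{\mathcal K}P(\xi_t\le x_0)\le e^{-2/\lambda}$. Call a run ending at $t$ *regular* if $\xi_v>x_0$ for some $v\in(t-\ell+p,\ t-\ell/2]$. For given $t$, the probability that there is no such $v$ is at most $e^{-(2/\lambda)(\ell/2-p)}\le CN^{-2}$. So w.h.p. all runs up to time $N$ are regular.

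Take a regular run, such a $v$, and $t<t'\le t+\ell+1$. For $s\le t-\ell$ we have $t'-s\ge v-s>p$, and hence

$$
a_{t'-s}(t')\le b_{t'-s}\le b_{v-s}\le A\,a_{v-s}(v).
$$

Also $\omega_{t'}\le\Gamma_N\omega_v$, because $t'-v\le2\ell+1\le\log N$. It follows that

$$
\omega_{t'}+\sum_{s\le t-\ell}a_{t'-s}(t')Y_s\le A\Gamma_N\sigma_v^2\le\frac{A\Gamma_N}{x_0}\,2^{-\ell/2}Y_t\le\delta Y_t .
$$

The last step holds because $2^{\ell/6}$ grows like a power of $N$. □

Regularity of a run ending at $t$ is an $\mathcal F_t$-measurable event. From now on, we let $\tau_k$ enumerate only the regular runs. W.h.p. this leaves the estimator unchanged, and it ensures that always

$$
0\le r_i\le\delta\quad(1\le i\le\ell+1),\qquad 1/A\le s_1\le3A. \tag{4}
$$

### A.2. The pilot estimator

**Proof of Proposition 1.** In this proof, constants depend only on $A$ and $\mathcal K$.

*Step 1: the regression.* For a given run, let $\bar y_i=\mathbb E(y_i\mid\mathcal F_{\tau+1})$. Put $y_i^*=y_i$ for $i\le1$, and $y_i^*=\sum_{-\ell<j<i}a_{i-j}y_j^*$ for $i\ge2$. Then $y^*_{1+h}=\varphi_h^Tu$ for a nonrandom vector $\varphi_h$. Its first coordinate is $\psi_h$, and all its coordinates lie in $[0,(1+A)^h]$.

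We have $\sum_{-\ell<j\le1}y_j\le2+y_1$. Using (2), (4), Minkowski's inequality and induction, we obtain for $2\le i\le\ell+1$

$$
\mathbb E(y_i^2\mid\mathcal F_{\tau+1})^{1/2}\le C^i(1+y_1)
$$

and

$$
|\bar y_i-y_i^*|\le\delta+\zeta_N\sum_{-\ell<j<i}\bar y_j+A\sum_{2\le j<i}|\bar y_j-y_j^*|\le C^i(\delta+\zeta_N)(1+y_1).
$$

Hence $y_{1+h}=\varphi_h^Tu+\rho_h+e_h$, where

$$
w\rho_h^2\le C^{2h}(\delta+\zeta_N)^2,\qquad\mathbb E(e_h\mid\mathcal F_{\tau+1})=0,\qquad\mathbb E(we_h^2\mid\mathcal F_{\tau+1})\le C^{2h}.
$$

*Step 2: the prediction error.* Put $\Lambda=n^{3/4}$, $\mathcal R=\sum_kwuu^T$, $M_h=\sum_kwe_hu$ and $x=\tilde\varphi_h-\varphi_h$. The normal equations give

$$
x^T\mathcal Rx+\Lambda|x|^2\le|x|\big(|M_h|+\Lambda|\varphi_h|\big)+(x^T\mathcal Rx)^{1/2}\Big(\sum_kw\rho_h^2\Big)^{1/2}.
$$

Therefore

$$
x^T\mathcal Rx+\Lambda|x|^2\le\Lambda^{-1}\big(|M_h|+\Lambda|\varphi_h|\big)^2+\sum_kw\rho_h^2 .
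$$

Since $w|u|^2\le2$, the martingale $M_h$ satisfies $\mathbb E|M_h|^2\le C^{2h}n$. By Chebyshev's inequality and a union bound, w.h.p. $|M_h|\le C^h\Lambda$ for all $h\le\ell$. On this event,

$$
x^T\mathcal Rx+\Lambda|x|^2\le C^{2h}\{\ell\Lambda+n(\delta+\zeta_N)^2\}. \tag{5}
$$

*Step 3: the first coordinate.* Let $\bar{\mathcal R}=\sum_k\mathbb E_\tau(wuu^T)$. The squared Frobenius norm of $\mathcal R-\bar{\mathcal R}$ has expectation at most $4n$. So w.h.p. the left side of (5) is at least $x^T\bar{\mathcal R}x$.

Given $\mathcal F_\tau$, only the first coordinate $s_1\xi_{\tau+1}$ of $u$ is random. The second-moment matrix of $(s\xi_t,1)/(1+s\xi_t)$ is positive definite, uniformly over $s\in[1/A,3A]$ and $\mathcal K$. Thus $x^T\bar{\mathcal R}x\ge cnx_1^2$ for every vector $x$. With (5), this gives $|\tilde\psi_h-\psi_h|\le C^h\delta_1$ for all $h\le\ell$.

*Step 4: the coefficients.* Projection onto an interval containing $a_h$ does not increase the error. For $h\le\ell$, therefore,

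$$
\begin{aligned}
|\tilde a_h-a_h|&\le|\tilde\psi_h-\psi_h|+\sum_{j<h}\big(A|\tilde\psi_{h-j}-\psi_{h-j}|+\psi_{h-j}|\tilde a_j-a_j|\big)\\
&\le C^h\delta_1+\sum_{j<h}C^{h-j}|\tilde a_j-a_j| .
\end{aligned}
$$

By induction, $|\tilde a_h-a_h|\le(2C)^h\delta_1$. For $h>\ell$, the error is at most $A\le A2^h\delta$. □

### A.3. Properties of the instruments

We analyze stages (ii) and (iii) in a form that serves both theorems. Constants may now depend on $m$.

Let $t_1<\dots<t_{2n}$ be stopping times at least $m+1$ apart. For $\tau=t_k$, let $U>0$ be $\mathcal F_\tau$-measurable, and set $y_i=Y_{\tau+i}/U$ and $s_i=\sigma_{\tau+i}^2/U$. Write

$$
s_i=c_i+\sum_{j=1}^{i-1}a_j(\tau+i)y_{i-j},\qquad \hat s_i=\hat c_i+\sum_{j=1}^{i-1}\tilde a_jy_{i-j}. \tag{6}
$$

The first equation defines $c_i$, which is $\mathcal F_\tau$-measurable for $i\le m+1$. We assume the following.

(B1) The pilots $\hat c_i$ and $\tilde a_j$ are $\mathcal F_\tau$-measurable. Moreover, $c_i,\hat c_i,\tilde a_j\in[0,C]$ and $c_1,\hat c_1,\tilde a_1\ge c$.

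(B2) For a nonrandom $\eta\to0$ with $\eta\ge\max(\zeta_N,n^{-1/4})$, w.h.p. $|\hat c_i-c_i|+|\tilde a_j-a_j|\le C\eta$ for all $k$ and all $i,j\le m$.

Stage (ii) is applied to the first $n$ times, and stage (iii) to the last $n$.

**Proposition A.1.** *Under Assumption 1(ii)–(iv), (B1) and (B2),*

$$
\hat a_j-a_j=O_P\big(n^{-1/2}+\zeta_N+\eta^{m+1-j}\big),\qquad 1\le j\le m.
$$

We begin with two reductions. At any $t_k$ where the inequality in (B2) fails, replace the pilots by $c_i$ and $a_j$. This is an $\mathcal F_\tau$-measurable change, and w.h.p. it does not occur. We may thus assume that the inequality always holds.

Next, let $\mu_d=\mathbb E(\xi_t^de^{-\xi_t})$. In stage (ii), $\hat\xi=\{1+O(\eta)\}\xi_{\tau+1}$. The function $x^de^{-x}$ is bounded and has a bounded derivative with respect to $\log x$. So the average of $\hat\xi^{\,d}e^{-\hat\xi}$ is $\mu_d+O(\eta)+O_P(n^{-1/2})$, which is w.h.p. within $C\eta$ of $\mu_d$.

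The Hankel matrices $(\mu_{i+j})$ of any fixed order are uniformly positive definite, because each law in $\mathcal K$ has infinite support. Hence w.h.p. the coefficients of $\hat P_D$ are within $C\eta$ of those of the population monic orthogonal polynomial $P_D$. This event is $\mathcal F_{t_{n+1}}$-measurable, and on its complement we replace $\hat P_D$ by $P_D$. Then $\hat P_D$ has bounded coefficients and, in stage (iii),

$$
\mathbb E_\tau\{W_D(\xi_{\tau+1})\xi_{\tau+1}^d\}=\gamma_D\mathbf 1_{\{d=D\}}+O(\eta),\qquad0\le d\le D, \tag{7}
$$

where $\gamma_D=\mathbb E\{P_D(\xi_t)^2e^{-\xi_t}\}\ge c$.

Put $S_0=1$ and $S_v=1+y_1+\dots+y_v$. We have $0<\hat s_v\le CS_{v-1}$, and so $S_v\le CS_{v-1}(1+y_v/\hat s_v)$. Since $(1+x)^dW_D(x)$ is bounded, $|G_{v,D}|S_v^d\le CS_{v-1}^{m+d}$. Iterating, for any fixed degrees and any fixed $d$,

$$
|G_{1,D_1}\cdots G_{v,D_v}|\,S_v^d\le C. \tag{8}
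$$

Below, a *bounded polynomial* is one whose coefficients are $\mathcal F_\tau$-measurable and bounded by a constant.

**Lemma A.1.** *Let $Q$ be a bounded polynomial in $y_1,\dots,y_v$ of total degree at most $e\le D$, and let $\kappa$ be its coefficient of $y_v^D$. Then*

$$
\mathbb E(G_{v,D}Q\mid\mathcal F_{\tau+v-1})=\kappa\gamma_D\hat s_v^{\,D+m}+\eta Q'+R,
$$

*where $Q'$ is a bounded polynomial in $y_1,\dots,y_{v-1}$ of total degree at most $e+m$, and $|R|\le C\eta^mS_{v-1}^{e+m}$.*

**Proof.** Write $s=s_v$ and $\hat s=\hat s_v$. For $d\le D$, put $f(x)=x^dW_D(x)$ and $H(z)=\mathbb E_\tau f(z\xi_{\tau+v})$. Then

$$
\mathbb E(G_{v,D}\,y_v^d\mid\mathcal F_{\tau+v-1})=\hat s^{\,m+d}H(s/\hat s).
$$

Each function $x^kf^{(k)}(x)$ is bounded. Hence $H$ is bounded on $(0,\infty)$, and $|H^{(k)}(z)|\le Cz^{-k}$ for $k\le m$. We claim that

$$
\Big|\hat s^{\,m+d}H(s/\hat s)-\sum_{k=0}^{m-1}\frac{H^{(k)}(1)}{k!}\,\hat s^{\,m+d-k}(s-\hat s)^k\Big|\le C\hat s^{\,d}|s-\hat s|^m. \tag{9}
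$$

If $|s-\hat s|\le\hat s/2$, this is Taylor's theorem. Otherwise $\hat s<2|s-\hat s|$, and each term on the left separately obeys the bound.

By (6) and (B2), $\hat s$ and $(s-\hat s)/\eta$ are bounded polynomials of degree at most one. So the sum in (9) is a polynomial of total degree at most $m+d$. Its terms with $k\ge1$ have coefficients $O(\eta)$, and $H(1)$ is given by (7). The right side of (9) is at most $C\eta^mS_{v-1}^{m+d}$.

Apply this to each monomial of $Q$. The only possible monomial of degree $D$ in $y_v$ is $y_v^D$ itself, because $e\le D$. □

**Lemma A.2.** *For $1\le i\le m$,*

$$
|\mathbb E_\tau g_i|\le C\eta^i,\qquad|\mathbb E_\tau(g_iy_j)|\le C\eta^{i-j}\quad(1\le j<i),\qquad\mathbb E_\tau(g_iy_i)\ge c.
$$

*Moreover, $\mathbb E_\tau(g_i^2y_j^2)\le C$ for all $1\le j\le m+1$.*

**Proof.** Put $D_v=1+m(i-v)$, so that $D_{v-1}=D_v+m$. We apply Lemma A.1 for $v=i,i-1,\dots$ in turn. By (8), each remainder $R$ contributes at most $C\eta^m$ to the final expectation.

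For $\mathbb E_\tau g_i$, start from $Q=1$, whose degree is $D_i-1$. At every step the degree is at most $D_v-1$, so $\kappa=0$ and we gain a factor $\eta$. There are $i$ steps.

For $\mathbb E_\tau(g_iy_j)$ with $j<i$, perform the same steps for $v=i,\dots,j+1$, treating $y_j$ as a measurable factor. This gains $\eta^{i-j}$, and what remains is bounded by (8).

For $\mathbb E_\tau(g_iy_i)$, start from $Q=y_i$, which has degree $D_i$ and $\kappa=1$. Suppose that at step $v\ge2$ the degree is at most $D_v$ and $\kappa\ge c$. The resulting polynomial has degree at most $D_{v-1}$, and its coefficient of $y_{v-1}^{D_{v-1}}$ is

$$
\kappa\gamma_{D_v}\tilde a_1^{D_{v-1}}+O(\eta).
$$

This is again bounded below by a positive constant. The last step gives $\kappa\gamma_{D_1}\hat c_1^{\,D_1+m}+O(\eta)\ge c$.

Finally, $\mathbb E(y_j^2\mid\mathcal F_{\tau+i})\le CS_i^2$ by (6), so the second-moment bound follows from (8). □

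**Proof of Proposition A.1.** Let $a=(a_1,\dots,a_m)^T$. System (3) reads $\hat T(\hat a-a)=\hat B$, where

$$
\hat T_{lj}=\frac1n\sum_kg_{m+1-l}\,y_{m+1-j},\qquad\hat B_l=\frac1n\sum_kg_{m+1-l}\Big(y_{m+1}-\sum_{j=1}^ma_jy_{m+1-j}\Big).
$$

Each summand has a bounded conditional second moment and is known by the next selected time. Replacing it by its $\mathbb E_\tau$-expectation therefore changes these averages by $O_P(n^{-1/2})$. Also,

$$
y_{m+1}-\sum_ja_jy_{m+1-j}=c_{m+1}+\sum_j\{a_j(\tau+m+1)-a_j\}y_{m+1-j}+s_{m+1}(\xi_{\tau+m+1}-1).
$$

The last term has conditional mean zero given $\mathcal F_{\tau+m}$, and $c_{m+1}$ is $\mathcal F_\tau$-measurable. By Lemma A.2,

$$
\hat T=T+O_P(n^{-1/2}),\qquad\hat B=B+O_P(n^{-1/2}+\zeta_N),
$$

where $T$ is bounded and

$$
T_{ll}\ge c,\qquad|T_{lj}|\le C\eta^{j-l}\quad(j>l),\qquad|B_l|\le C\eta^{m+1-l}.
$$

Thus $T$ is within $O(\eta)$ of a bounded lower triangular matrix whose diagonal is bounded below. So $\|T^{-1}\|\le C$, and

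$$
\hat a-a=T^{-1}B+O_P(n^{-1/2}+\zeta_N).
$$

Let $E=\operatorname{diag}(\eta^m,\dots,\eta)$. The matrix $E^{-1}TE$ has entries $T_{lj}\eta^{l-j}$. It is therefore within $O(\eta)$ of a bounded *upper* triangular matrix whose diagonal is bounded below, and its inverse is bounded. Since $E^{-1}B$ is bounded, so is

$$
E^{-1}T^{-1}B=(E^{-1}TE)^{-1}E^{-1}B.
$$

That is, $|(T^{-1}B)_j|\le C\eta^{m+1-j}$. □

### A.4. Proofs of the theorems

**Proof of Theorem 1.** Take $t_k=\tau_{n+k}$, $U=Y_\tau$ and $\eta=\delta_1^\nu$. Then

$$
c_i=r_i+\sum_{j=i}^{i+\ell-1}a_j(\tau+i)y_{i-j},\qquad\hat c_i=\sum_{j=i}^{\ell}\tilde a_jy_{i-j}.
$$

Condition (B1) follows from (4) and the bound $y_j\le2^j$ for $-\ell\le j\le0$. By Proposition 1, w.h.p.

$$
\sum_j2^{-j}|\tilde a_j-a_j|\le\sum_j2^{-j}\min(A,C_0^j\delta_1)\le A\delta_1^\nu\sum_j2^{-j/2}\le C\eta.
$$

Furthermore,

$$
|\hat c_i-c_i|\le\delta+2\zeta_N+2^i\sum_j2^{-j}|\tilde a_j-a_j|,
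$$

so (B2) holds. For $j\le J$, the choice of $m$ gives

$$
\eta^{m+1-j}\le\delta_1^{2/\lambda}\le C\big(\delta^{2/\lambda}+\zeta_N+n^{-1/2}\big).
$$

Since $\delta^{2/\lambda}\le N^{-(4/3)\log2}\le N^{-1/2}$, Proposition A.1 yields the theorem. □

**Proof of Theorem 2.** Fix $m\ge p+\max(32,1/\beta)$. Apply Theorem 1, with $\varepsilon=1/8$ and $J=p$, to the first half of the sample. After projection onto the ranges in Assumption 1(ii), this gives $\tilde a_1,\dots,\tilde a_p$ with errors at most $N^{-1/4}$ w.h.p. Put $\tilde a_j=0$ for $j>p$.

*A pilot for the intercept.* Let $V_t=1+Y_{t-1}+\dots+Y_{t-p}$, and call $t$ *low* if $V_t\le N^{1/64}$. Divide the times after $N/2$ into windows of length $\lfloor\sqrt N\rfloor$, and let $K=\lfloor N^{1/4}\rfloor$. In each window, set $\tilde\omega=1$ until $K$ low times have been observed. From then on, let $\tilde\omega$ be the average over those $K$ times of

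$$
\min(Y_t,N^{1/16})-\sum_{j\le p}\tilde a_jY_{t-j},
$$

projected onto $[1/A,A]$.

At a low time, $\sigma_t^2\le AN^{1/64}$. Truncation therefore changes the conditional mean of $Y_t$ by at most $C\sigma_t^4N^{-1/16}\le CN^{-1/32}$. The centered truncated variables are martingale differences bounded by $N^{1/16}$. By Azuma's inequality, their average exceeds $N^{-1/32}$ in absolute value with probability at most $2\exp(-cN^{1/16})$. The error in $\tilde a$ contributes at most $N^{-1/4+1/64}$.

Hence, w.h.p., every completed $\tilde\omega$ is within $C(N^{-1/32}+N^{-\beta/2})$ of $\omega_t$, for all $t$ in its window or at most $m+1$ steps after it.

*The selected times.* Consider the multiples $\tau>N/2+p$ of $p+m+1$ such that $Y_v\ge2Y_{v-1}$ for $\tau-p<v\le\tau$. Discard those that are among the first $K$ low times of a window; this removes $O(N^{3/4})$ of them. By the binomial comparison in Lemma 1, w.h.p. at least $2n$ remain before time $N-m$, where now $n=\lfloor q^pN/\{10(p+m+1)\}\rfloor$.

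For the first $2n$ remaining times, set

$$
U=1+Y_\tau,\qquad\hat c_i=U^{-1}\Big(\tilde\omega+\sum_{j=i}^p\tilde a_jY_{\tau+i-j}\Big),
$$

using the value of $\tilde\omega$ available at time $\tau$. Apply stages (ii) and (iii) with $\hat s_i$ given by (6).

Since $Y_{\tau-j}\le2^{-j}Y_\tau$ for $j\le p$, condition (B1) holds and $V_\tau\le U$. If $\tau$ is low, its $\tilde\omega$ is completed. Otherwise $U>N^{1/64}$, and $|\tilde\omega-\omega_{\tau+i}|/U\le AN^{-1/64}$. So (B2) holds with $\eta=N^{-1/64}+N^{-\beta/2}$. As $\eta^{m+1-p}=O(N^{-1/2})$, Proposition A.1 completes the proof. □

### A.5. Proofs in Sections 4 and 5

**Proof of Corollary 1.** By Theorem 1, it suffices to find $J$ and $C$ such that

$$
|\theta-\theta'|\le C\max_{j\le J}|a_j(\theta)-a_j(\theta')|\qquad\text{for all }\theta,\theta'\in\Theta.
$$

If there were none, we could find $\theta_k\ne\theta_k'$ with $\max_{j\le k}|a_j(\theta_k)-a_j(\theta_k')|\le|\theta_k-\theta_k'|/k$. Along a subsequence, both converge, and by identifiability they have the same limit $\theta$. The normalized differences then have a unit limit point orthogonal to every $\nabla a_j(\theta)$, which is a contradiction. □

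**Proof of Corollary 2.** By Proposition 1, w.h.p. $|\tilde a_h-a_h|\le C_0^h\delta_1\le N^{-c}\le\exp(-ce^{h-1})$. In the first case, this gives $\tilde a_h/a_h\to1$. In the second, $\log(1/\tilde a_h)\ge c'h$ for some $c'>0$. □

**Proof of Corollary 3.** Condition on the returns before the window. Apply Theorem 1 with sample size $N'$, $\Gamma_{N'}=\rho_2/\rho_1$ and $\zeta_{N'}=A(N'/N)^\beta=O(N'^{-1/2})$. The coefficient at the start of the window differs from $a_j(t_0)$ by at most $\zeta_{N'}$. □

**Proof of Proposition 2.** The two error probabilities of any test between $P_0$ and $P_1$ add up to at least $\frac12\exp\{-\mathrm{KL}(P_1\|P_0)\}$ [Tsybakov (2009), Chapter 2]. For (i) and (ii), it therefore suffices to find two models whose coefficients at $t_0$ differ by $\Delta=\Delta_N$ and whose divergence is bounded. We use the chain rule and the inequality

$$
\mathrm{KL}\{\mathcal N(0,v)\,\|\,\mathcal N(0,v')\}\le(v/v'-1)^2/4,\qquad v\ge v'.
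$$

(i) With $\omega_t\equiv1$, the coefficients $a$ and $a+\Delta_t$, where $\Delta_t\ge0$, give a divergence of at most $\sum_t\Delta_t^2/(4a^2)$. In the constant case, take $\Delta_t=N^{-1/2}$. In the Hölder case, take $\Delta_t=\Delta(1-|t-t_0|/L)_+$, with $L=N^{2\beta/(2\beta+1)}$ and $\Delta=(L/N)^\beta$.

(ii) Let $P_1$ have intercept $1$ and coefficient $a+\Delta$. Let $P_0$ have intercept $1+\min(\Delta Y_{t-1},1)$ and coefficient $a$. The ratio of their conditional variances lies between $1$ and $1+(\Delta/a)\mathbf 1\{Y_{t-1}>1/\Delta\}$. For small $\Delta$, we have $(a+\Delta)\|\xi_t\|_r<1$, and Minkowski's inequality bounds $\sup_t\|Y_t\|_r$ under $P_1$. By Markov's inequality, the divergence is at most $CN\Delta^{2+r}$.

(iii) Let $Z_t$ be symmetric, with $\xi_t$ uniform on $\{1/2,3/2\}$, and take $\omega_t\equiv1$ and $a_1=1/4$. Then $1/2\le Y_t\le12/5$ for $t\ge1$, so

$$
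\omega_t':=Y_t-Y_{t-1}/8\in[1/5,12/5].
$$

Given $\{Y_t\}$, the returns follow (1) with intercepts $\omega_t'$, coefficient $1/8$ and innovations uniform on $\{-1,1\}$. The law of the first model is thus a mixture of laws of models with coefficient $1/8$. An estimator that is uniformly consistent over the latter converges to $1/8$ under the former. □
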